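\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Gam}{\varGamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kow}{\varDelta}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\lid}{\mathcal{L}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\oqgr}{\mathcal{O}_q(\mathrm{Gr}(r,N))}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Calculi on Quantum Grassmannians via Traces]
{Differential Calculus on Quantum Grassmann Manifolds:
Classification by a Trace Argument}
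\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For transcendental $q$, Heckenberger and Kolb determined the covariant first
order differential calculi of dimension at most $2r(N{-}r)$ over the quantum
Grassmann manifold $\oqgr$. A short proof of their theorem is given. It rests
on a comparison of the ordinary trace and the quantum trace of certain
idempotents, and it uses neither commutation relations of $\oqgr$ nor
$R$-matrices.
\end{abstract}

\maketitle

A quantum homogeneous space carries many covariant first order differential
calculi (FODC) in the sense of Woronowicz \cite{Wor89}, and one would like to
know those of small dimension. For the quantum Grassmann manifolds $\B=\oqgr$
with transcendental $q$, I.~Heckenberger and S.~Kolb listed all calculi whose
dimension does not exceed the classical value $2r(N{-}r)$
\cite[Theorem 5.4]{HK01}.

By work of U.~Hermisson \cite{Her02} a covariant FODC is encoded in a left
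ideal of $\B$, or dually in a space $T$ of functionals on $\B$, its quantum
tangent space. The difficulty is that these functionals are not known in
advance to come from $U=U_q(\mathfrak{sl}_N)$. In \cite{HK01} this is overcome
in two stages. An analysis of eigenvalues shows that $T$ vanishes on a power
of the augmentation ideal $\B^+$. Then the quotients $\B/(\B^+)^{k}$ are shown
to be dual to the terms of the coradical filtration of a quotient coalgebra
$\Ubar$ of $U$. Both stages depend on a long list of relations of $\B$. The
later paper \cite{HK04} carries out the same two stages for all irreducible
flag manifolds and all $q$ which are not roots of unity, by calculations with
$R$-matrices. Recently T.~Tanisaki \cite{Tan26} and J.~Benner \cite{Ben26}
have given new approaches to the construction of the resulting calculi.

The proof given here omits both stages. Let $\Ubar_+$ and $\Ubar_-$ be the
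spaces of functionals on $\B$ defined by polynomials in the generators $E_i$
and $F_i$ of $U$, respectively. For the classification it is enough to know
that a finite dimensional quantum tangent space either meets $\Ubar_+$ or lies
in $\Ubar_-$, and likewise with the signs exchanged. To see this we let the
idempotents describing the line bundles over $\B$ act on a finite dimensional
graded module. Their ordinary traces are integers, while their quantum trace
is $1$. As $q$ is transcendental this determines their rank in each degree,
and the alternative can be read off. The hypothesis on $q$ is the one made in
\cite{HK01}, except that $q$ need not be real. It is essential for our
argument, which therefore does not replace \cite{HK04} for algebraic $q$.

The paper is arranged in five sections. Section \ref{tangent} contains a direct
proof of the correspondence between calculi and quantum tangent spaces. In
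Section \ref{grass} the idempotents are introduced and their entries are shown
to span $\B$. Section \ref{ubar} describes $\Ubar_\pm$. The trace argument,
which is the new ingredient, occupies Section \ref{graded}. The theorem follows
in Section \ref{class} by the dimension count of \cite{HK01}.

No result of \cite{HK01} or \cite{HK04} is assumed. The standard facts on
quantized enveloping algebras which are needed are stated in Section
\ref{grass}. The conventions are those of \cite{KS97}. We write $X'$ for the
dual of a complex vector space $X$, use Sweedler notation, and set
$a^+=a-\vep(a)1$.

\section{Quantum tangent spaces}\label{tangent}

Let $U$ be a Hopf algebra and $K\subset U$ a Hopf subalgebra. Let
$\A\subset U'$ be the Hopf algebra of matrix coefficients of a tensor category
of finite dimensional $U$-modules, closed under duals, all of which are
semisimple over $K$. Then $\A$ is semisimple over $K$ for both actions
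$(u\lact a)(x)=a(xu)$ and $(a\ract u)(x)=a(ux)$. The subalgebra
\begin{align*}
  \B=\{b\in\A\,|\,b\ract k=\vep(k)b\text{ for all }k\in K\}
\end{align*}
satisfies $\kow\B\subset\B\ot\A$, and $\B^+=\B\cap\ker\vep$ satisfies
$K\lact\B^+\subset\B^+$. The dual $\B'$ is a right $U$-module by
$(tu)(b)=t(u\lact b)$.

A FODC over $\B$ is a $\B$-bimodule $\Gam$ with a derivation $\dif:\B\to\Gam$
such that $\Gam=\Lin\{\dif a\,b\,|\,a,b\in\B\}$. It is \emph{covariant} if
$\dif a\,b\mapsto\dif a_{(1)}\,b_{(1)}\ot a_{(2)}b_{(2)}$ is a well defined
coaction $\gamma\mapsto\gamma_{(0)}\ot\gamma_{(1)}$. Its \emph{dimension} is
$\dim\Gam=\dim_\C\Gam/\Gam\B^+$. Put
\begin{align*}
  \lid(\Gam)&=\{a\in\B^+\,|\,\dif a\in\Gam\B^+\}
  =\Big\{\sum a_i^+\vep(b_i)\,\Big|\,\sum\dif a_i\,b_i=0\Big\},\\
  T(\Gam)&=\{t\in\B'\,|\,t(1)=0,\ t(\lid(\Gam))=0\}.
\end{align*}
The space $T(\Gam)$ is the \emph{quantum tangent space} of $\Gam$. Note that
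$\dif$ induces an isomorphism $\B^+/\lid(\Gam)\cong\Gam/\Gam\B^+$.

The next statement is a case of \cite[Theorem 2]{Her02}, where it is derived
from a theorem of Takeuchi \cite{Tak79} and faithful flatness \cite{MS99}.
Semisimplicity allows a direct verification.

\begin{proposition}\label{ideals}
The map $\Gam\mapsto\lid(\Gam)$ is a bijection from the isomorphism classes of
covariant FODC onto the left ideals $\lid\subset\B^+$ of $\B$ with
$K\lact\lid\subset\lid$.
\end{proposition}

\begin{proof}
By the Leibniz rule $\lid=\lid(\Gam)$ is a left ideal. The coaction makes
$\Gam$ a $U$-module such that $\dif$ is $U$-linear and $\Gam\B^+$ is
$K$-stable. Hence $K\lact\lid\subset\lid$.

Let $\mathsf e:\A\to\B$ be the projection onto the invariants which commutes
with the right action of $K$. Left multiplication by $b\in\B$ commutes with
this action, so $\mathsf e(bx)=b\,\mathsf e(x)$. Therefore the map
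\begin{align*}
  \Psi:\Gam\ot\A\to\Gam,\qquad
  \Psi(\gamma\ot x)=\gamma_{(0)}\,\mathsf e(S(\gamma_{(1)})x),
\end{align*}
satisfies $\Psi(\gamma b\ot x)=\vep(b)\Psi(\gamma\ot x)$. Since also
$\Psi(\gamma_{(0)}\ot\gamma_{(1)})=\gamma$, the coaction induces an injection
\begin{align*}
  \Gam\to(\Gam/\Gam\B^+)\ot\A\cong(\B^+/\lid)\ot\A,\qquad
  \dif a\,b\mapsto[a_{(1)}^+]\ot a_{(2)}b.
\end{align*}
Thus $\lid$ determines all relations $\sum\dif a_i\,b_i=0$, and with them
$\Gam$.

Conversely, let $\lid\subset\B^+$ be a $K$-stable left ideal. Make
$(\B^+/\lid)\ot\A$ a bimodule by $a(m\ot x)b=a_{(1)}m\ot a_{(2)}xb$. Then
$\dif a=[a_{(1)}^+]\ot a_{(2)}$ is a derivation, and $\Gam=\Lin\{\dif a\,b\}$
is covariant with coaction $\id\ot\kow$. Applying $\id\ot\vep$ gives
$\lid(\Gam)\subset\lid$. For the other inclusion choose a $K$-linear projection
$\varphi:\B\to\lid$, let $a\in\lid$, and set
\begin{align*}
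  \sum a_i\ot b_i=\varphi(a_{(1)})_{(1)}\ot
  S\big(\varphi(a_{(1)})_{(2)}\big)a_{(2)}\in\B\ot\A
\end{align*}
with linearly independent $a_i$. The expression
$\sum b_i(u)a_i=S(u_{(1)})\lact\varphi(u_{(2)}\lact a)$ is multiplied by
$\vep(k)$ if $u\in U$ is replaced by $ku$, $k\in K$. Hence $b_i\in\B$. Now
$\sum\dif a_i\,b_i=[\varphi(a_{(1)})]\ot a_{(2)}=0$ and
$\sum a_i\vep(b_i)=a$, so $a\in\lid(\Gam)$.
\end{proof}

For $t\in\B'$ and $b\in\B$ let $t(b\,\cdot)$ denote the functional
$x\mapsto t(bx)$. Passing to annihilators one obtains the following.

\begin{cor}\label{corresp}
A covariant FODC $\Gam$ is determined by $T(\Gam)\cong(\Gam/\Gam\B^+)'$.
A finite dimensional space $T\subset\B'$ of functionals vanishing at $1$ is a
quantum tangent space if and only if $TK\subset T$ and
$t(b\,\cdot)\in T\oplus\C\vep$ for all $t\in T$, $b\in\B$.
\end{cor}

\section{Quantum Grassmann manifolds}\label{grass}

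From now on $q\in\C$ is transcendental, $1\le r<N$, and $s=N-r$. Let
$U=U_q(\mathfrak{sl}_N)$, with generators $E_i,F_i,K_i^{\pm1}$, $1\le i<N$, and
\begin{align*}
  \kow E_i=E_i\ot K_i+1\ot E_i,\quad
  \kow F_i=F_i\ot1+K_i^{-1}\ot F_i,\quad \kow K_i=K_i\ot K_i.
\end{align*}
One has $S^2(u)=K_{2\rho}uK_{2\rho}^{-1}$, where
$K_{2\rho}=\prod_iK_i^{i(N-i)}$ satisfies
$K_{2\rho}E_iK_{2\rho}^{-1}=q^2E_i$. Let $U_+$ and $U_-$ be the subalgebras
generated by the $E_i$ and by the $F_i$. Let $K$ be generated by all
$K_j^{\pm1}$ and by $E_i,F_i$, $i\neq r$. The matrix coefficients of the finite
dimensional type one modules form the algebra
$\A=\mathcal O_q(\mathrm{SL}(N))$, which is generated by the coefficients
$u^i_j$ of the vector representation. By definition $\oqgr$ is the
corresponding algebra $\B$.

Besides the triangular decomposition of $U$ we use three standard facts, see
\cite[Chapters 5 and 8]{Jan96} and, for arbitrary orders in (c),
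\cite[Proposition 1.7]{DCK90}.
\begin{enumerate}
\item[(a)] Finite dimensional type one modules over $U$ or $K$ are semisimple,
  and the simple ones have the same characters as in the classical case.
\item[(b)] In the simple $U$-module of dominant highest weight
  $\sum n_i\omega_i$ the highest weight vector has annihilator
  $\sum U_-F_i^{n_i+1}$ in $U_-$.
\item[(c)] For any order of the positive roots, the ordered monomials in the
  root vectors $E_\beta$ (resp.\ $F_\beta$) form a basis of $U_+$
  (resp.\ $U_-$).
\end{enumerate}

For $n\ge1$ let $W$ be the simple $U$-module of highest weight $n\omega_r$. The
dependence on $n$ is suppressed in the notation. Choose a basis
$w_0,w_1,\dots$ of weight vectors with $w_0$ of highest weight, and let
$f_0,f_1,\dots$ be the dual basis of the right module $W'$. Let $h_i$ be the
height of $n\omega_r-\mathrm{wt}(w_i)$. Thus $h_0=0$ and $h_i>0$ for $i\neq0$.
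Define elements of $\A$ by
\begin{align*}
  c_{ij}(u)=f_i(uw_j),\qquad p_{ij}=S(c_{i0})\,c_{0j}.
\end{align*}
The following identities are well known, see for instance
\cite[Section 3]{Mat17}.

\begin{lemma}\label{idem}
One has
\begin{align*}
  \sum_kp_{ik}p_{kj}=p_{ij},\qquad \sum_iq^{2h_i}p_{ii}=1,\qquad
  K_{2\rho}\lact p_{ij}=q^{2(h_i-h_j)}p_{ij}.
\end{align*}
\end{lemma}

\begin{proof}
The antipode axiom for $c_{00}$ gives $\sum_kc_{0k}S(c_{k0})=1$ and
$\sum_iS^{-1}(c_{i0})c_{0i}=1$. As $S^2(c_{i0})=q^{-2h_i}c_{i0}$, these imply
the first two formulas. The third holds because the eigenvalue of $K_{2\rho}$
on $w_i$ is $q^{-2h_i}$ times its eigenvalue on $w_0$.
\end{proof}

Written for right modules, (b) says that the maps $U_+\to W'$,
$u\mapsto f_0u$, and $U_-\to W$, $u\mapsto S(u)w_0$, are onto with kernels
\begin{align}\label{kernels}
  I_+=E_r^{n+1}U_++\sum_{i\neq r}E_iU_+,\qquad
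  I_-=F_r^{n+1}U_-+\sum_{i\neq r}F_iU_-.
\end{align}
The spanning property in the next lemma goes back to \cite{SD99},
\cite{Sto03}, see also \cite[Section 3]{HK04}. We derive it from the familiar
presentation of the tensor product of a highest and a lowest weight module
(cf.\ \cite[Section 23.3]{Lus93}), whose proof is included.

\begin{lemma}\label{span}
The $p_{ij}$ belong to $\B$, and each $b\in\B$ is a linear combination of the
$p_{ij}$ for some $n$. Moreover,
\begin{align}\label{values}
  p_{ij}(u)=\begin{cases}\delta_{i0}\,f_0(uw_j)&\text{if }u\in U_+,\\
                         \delta_{j0}\,f_i(S(u)w_0)&\text{if }u\in U_-.
            \end{cases}
\end{align}
\end{lemma}

\begin{proof}
Let $U$ act on $W\ot W'$ by $(w\ot f)u=S(u_{(1)})w\ot fu_{(2)}$. For
$\xi=w_0\ot f_0$ one has $\xi u=\sum p_{ij}(u)\,w_i\ot f_j$. Since $E_iw_0=0$
and $f_0F_i=0$,
\begin{align*}
  \xi K_i=\xi,\qquad \xi u=w_0\ot f_0u\ \ (u\in U_+),\qquad
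  \xi u=S(u)w_0\ot f_0\ \ (u\in U_-).
\end{align*}
This proves (\ref{values}) and shows that $\xi$ is annihilated by the right
ideal
\begin{align*}
  J=I_+U+I_-U+\sum_i(K_i-1)U.
\end{align*}
In particular $\xi$ is $K$-invariant, so $p_{ij}\in\B$.

The submodule $\xi U$ contains $w_0\ot W'$. If it contains $w\ot W'$ for a
weight vector $w$, then it contains $S(F_i)w\ot W'$, because
$(w\ot f)F_i=S(F_i)w\ot f+K_iw\ot fF_i$. Hence $\xi U=W\ot W'$.

On the other hand $U/J$ is spanned by the classes of products $xy$, where
$x\in U_+$ and $y\in U_-$ are homogeneous with respect to word length. Such a
class vanishes if $x\in I_+$. If $y\in I_-$ it equals the class of $xy-yx$,
which is a combination of classes of shorter products. By induction it suffices
to take $x$ and $y$ from graded complements of $I_+$ and $I_-$. Thus
$\dim U/J\le(\dim W)^2$, and $u\mapsto\xi u$ induces an isomorphism
$U/J\cong W\ot W'$. So the $p_{ij}$ span the space of all functionals vanishing
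on $J$. Any $b\in\B$ vanishes on $J$ for large $n$, since $E_r$ and $F_r$ act
nilpotently on finite dimensional modules.
\end{proof}

We say that $b\in\B$ has \emph{degree} $d$ if $K_{2\rho}\lact b=q^{2d}b$. By
the two lemmas this makes $\B=\bigoplus_{d\in\Z}\B_d$ a graded algebra, and
$\deg p_{ij}=h_i-h_j$. Since $K_{2\rho}\in K$, every $K$-stable subspace of
$\B$ is graded.

\section{The coalgebras $\Ubar_+$ and $\Ubar_-$}\label{ubar}

Each $u\in U$ defines a functional $\overline u\in\B'$ by
$\overline u(b)=b(u)$. For $k\in K$ one has $\overline{ku}=\vep(k)\overline u$
and $\overline{uk}=\overline uk$. Let $\Ubar_\pm\subset\B'$ be the image of
$U_\pm$.

The roles of the two signs can be exchanged. Indeed,
\begin{align}\label{symm}
  E_i\mapsto K_iF_i,\qquad F_i\mapsto E_iK_i^{-1},\qquad K_i\mapsto K_i
\end{align}
defines a Hopf algebra isomorphism
$U_q(\mathfrak{sl}_N)\to U_{q^{-1}}(\mathfrak{sl}_N)$ which respects $K$ and
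type one modules. It identifies the algebras $\B$ and their quantum tangent
spaces for the transcendental parameters $q$ and $q^{-1}$, and it carries
$\Ubar_\pm$ to $\Ubar_\mp$.

Call $t\in\B'$ \emph{homogeneous} if it vanishes on all $\B_d$ but one.

\begin{lemma}\label{recog}
Let $t\in\B'$ be homogeneous. If, for all $n$, one has $t(p_{ij})=0$ whenever
$i\neq0$, then $t\in\Ubar_+$. If, for all $n$, one has $t(p_{ij})=0$ whenever
$j\neq0$, then $t\in\Ubar_-$.
\end{lemma}

\begin{proof}
Consider the first case. Suppose that $b\in\B$ vanishes on $U_+$, and write
$b=\sum\lambda_{ij}p_{ij}$ by Lemma \ref{span}. From (\ref{values}) and
$f_0U_+=W'$ we get $\lambda_{0j}=0$ for all $j$. Hence $t(b)=0$. By
(\ref{values}) a word of length $m$ in the $E_i$ defines a functional supported
on $\B_{-m}$. So if $t$ is supported on $\B_{-m}$, then it vanishes on the
common kernel of the finitely many words of length $m$, and is a linear
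combination of them. The second case follows in the same way from
$S(U_-)w_0=W$.
\end{proof}

Let $(\Ubar_+)_l$ be the span of the images of those words in the $E_i$ which
contain $E_r$ exactly $l$ times, and define $(\Ubar_-)_l$ similarly. The Hopf
subalgebra $P=KU_+$ of $U$ is graded by the number of factors $E_r$. One has
$P_0=K$, and the image of $P_l$ in $\B'$ is $(\Ubar_+)_l$. Hence $(\Ubar_+)_l$
is a right $K$-module, and so is $(\Ubar_-)_l$. Let $\Phi_r^+$ be the set of
the $rs$ positive roots which involve $\alpha_r$.

\begin{lemma}\label{cauchy}
The ordered monomials of degree $l$ in the $E_\beta$ (resp.\ $F_\beta$),
$\beta\in\Phi_r^+$, give a basis of $(\Ubar_+)_l$ (resp.\ $(\Ubar_-)_l$).
There is a decomposition into pairwise nonisomorphic simple $K$-modules
\begin{align*}
  (\Ubar_\pm)_l=\bigoplus_\lambda V^\pm_\lambda,\qquad
  \dim V^\pm_\lambda=\dim\mathbb S_\lambda(\C^r)\,\dim\mathbb S_\lambda(\C^s),
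\end{align*}
where $\lambda$ runs over the partitions of $l$ with at most $\min(r,s)$ parts
and $\mathbb S_\lambda$ is the Schur functor. Any $K$-submodule of $\Ubar_\pm$
is the direct sum of its intersections with the $(\Ubar_\pm)_l$.
\end{lemma}

\begin{proof}
By Lemma \ref{span} the kernel of $U_+\to\Ubar_+$ is the intersection over all
$n$ of the right ideals $I_+$ in (\ref{kernels}), which is
$\sum_{i\neq r}E_iU_+$. Apply (c) with the roots of $\Phi_r^+$ placed last. The
monomials in the other root vectors form a basis of the algebra generated by
the $E_i$, $i\neq r$. So the kernel is spanned by the monomials involving a
root outside $\Phi_r^+$. This gives the basis. It follows that $(\Ubar_+)_l$,
regarded as a left module by means of $S$, has the character of the $l$-th
symmetric power of $\C^r\ot(\C^s)'$. The decomposition results from (a) and the
classical Cauchy formula
$\mathrm{Sym}^l(X\ot Y)=\bigoplus_{\lambda\vdash l}
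\mathbb S_\lambda X\ot\mathbb S_\lambda Y$. The last claim holds because
different values of $l$ have no weight in common. The same reasoning applies to
$\Ubar_-$.
\end{proof}

In \cite{HK01} the next property is deduced from the duality between $\Ubar_+$
and quantum matrices. Radford's projection onto coinvariants \cite{Rad85} gives
it directly.

\begin{lemma}\label{nogap}
Let $T$ be a finite dimensional quantum tangent space and $l\ge2$. If
$T\cap(\Ubar_\pm)_l\neq\{0\}$ then $T\cap(\Ubar_\pm)_{l-1}\neq\{0\}$.
\end{lemma}

\begin{proof}
By (\ref{symm}) it suffices to treat $\Ubar_+$. Let $H$ be the Hopf algebra of
restrictions to $P$ of elements of $\A$, and let $H_m\subset H$ consist of the
functionals supported on $P_m$. Each $u^i_j$ restricts to an element of $H_0$
or of $H_1$. Hence $H=\bigoplus_{m\ge0}H_m$ is a graded Hopf algebra with
$H_m=H_{m-1}H_1$ for $m\ge1$. Let $\pi:H\to H_0$ be the projection. The graded
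subalgebra
\begin{align*}
  R=\{h\in H\,|\,\pi(h_{(1)})\ot h_{(2)}=1\ot h\}
\end{align*}
consists of the invariants for the right action of $K$. By semisimplicity it is
the image of $\B$. The graded map $\Pi(h)=S(\pi(h_{(1)}))h_{(2)}$ projects $H$
onto $R$, and
\begin{align*}
  h=\pi(h_{(1)})\Pi(h_{(2)}),\qquad \Pi(hx)=\Pi(h)x\qquad(h\in H,\ x\in R).
\end{align*}
The first identity gives $H_1=H_0R_1$, and so $H_m=H_{m-1}R_1$. The second then
gives $R_m=R_{m-1}R_1$. Thus $R_m=(R_1)^m$.

Now let $u\in P_l$ and $0\neq\overline u\in T$. Then $u$ does not vanish on
$R_l=R_1R_{l-1}$. So there is $b\in\B$, restricting to an element of $R_1$,
such that $\overline u(b\,\cdot)=b(u_{(1)})\overline{u_{(2)}}$ is nonzero. This
functional lies in $(\Ubar_+)_{l-1}$. In particular it vanishes at $1$, and it
belongs to $T$ by Corollary \ref{corresp}.
\end{proof}

\section{Graded modules over $\oqgr$}\label{graded}

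We come to the main point. Playing the integrality of a trace of line bundle
idempotents against its dependence on $q$ is a device known from index
computations on the quantum sphere \cite{Haj00}. Here it is applied to all
homogeneous components of a module at once.

\begin{lemma}\label{trace}
Let $M=\bigoplus_{d\in\Z}M_d$ be a finite dimensional graded left $\B$-module.
If $M_{-h_j}=\{0\}$ then $p_{ij}M_0=\{0\}$ for all $i$.
\end{lemma}

\begin{proof}
Since $\deg p_{ik}=h_i-h_k$, the matrix $(p_{ik})$ acts for each $d\in\Z$ on
the space of columns $\bigoplus_kM_{d+h_k}$. By Lemma \ref{idem} it acts as an
idempotent. Its rank $\varrho_d$ therefore equals its trace
$\sum_k\tr(p_{kk}|M_{d+h_k})$. Substituting $e=d+h_k$ and using Lemma
\ref{idem} again we find
\begin{align*}
  \sum_d\varrho_d\,q^{-2d}
  =\sum_eq^{-2e}\,\tr\Big(\sum_kq^{2h_k}p_{kk}\,\Big|\,M_e\Big)
  =\sum_e(\dim M_e)\,q^{-2e}.
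\end{align*}
Both sides are Laurent polynomials in $q$ with integer coefficients. As $q$ is
transcendental, $\varrho_d=\dim M_d$ for all $d$. In particular the idempotent
vanishes for $d=-h_j$. For this $d$ its $(i,j)$ entry is the restriction of
$p_{ij}$ to $M_0$.
\end{proof}

\begin{proposition}\label{alt}
Let $T$ be a finite dimensional quantum tangent space.
\begin{enumerate}
\item If $T\not\subset\Ubar_-$ then $T\cap\Ubar_+\neq\{0\}$.
\item If $T\not\subset\Ubar_+$ then $T\cap\Ubar_-\neq\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{symm}) it suffices to prove the first claim. Let $\lid$ be the left
ideal belonging to $T$. Then $M=\B/\lid$ is a finite dimensional graded module
with dual space $T\oplus\C\vep$, and the class of $1$ is a nonzero element of
$M_0$. Let $-m\le0$ be the lowest degree occurring in $M$. By Lemma
\ref{trace}, for all $n$,
\begin{align}\label{vanish}
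  p_{ij}\in\lid\qquad\text{whenever }h_j>m.
\end{align}

If $m=0$ then $T$ annihilates all $p_{ij}$ with $j\neq0$. Since $T$ is spanned
by homogeneous functionals, Lemma \ref{recog} gives $T\subset\Ubar_-$.

If $m>0$ choose a nonzero $t\in M'$ supported on $M_{-m}$. Then $t(1)=0$, so
$t\in T$. If $i\neq0$ and $p_{ij}$ has degree $-m$, then $h_j=h_i+m>m$ and
(\ref{vanish}) applies. Thus $t$ annihilates all $p_{ij}$ with $i\neq0$, and
Lemma \ref{recog} gives $t\in\Ubar_+$.
\end{proof}

\section{Classification}\label{class}

In the following statement elements of $U$ stand for the functionals which they
define on $\B$. For $r,s\ge2$ let $V_\pm=V^\pm_{(1,1)}$ be the $K$-submodule of
$(\Ubar_\pm)_2$ of dimension $r(r{-}1)s(s{-}1)/4$.

\begin{theorem}[Heckenberger and Kolb]\label{main}
Let $q$ be transcendental and $s=N-r$. A covariant FODC $\Gam$ over $\oqgr$ is
determined up to isomorphism by $T(\Gam)$. The quantum tangent spaces of the
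calculi with $\dim\Gam\le2rs$ are exactly the following.
\begin{enumerate}
\item For all $N$ and $r$:
  \begin{align*}
    &T_0=\{0\},&&\dim\Gam=0,\\
    &T_+=\Lin\{E_\beta\,|\,\beta\in\Phi_r^+\},&&\dim\Gam=rs,\\
    &T_-=\Lin\{F_\beta\,|\,\beta\in\Phi_r^+\},&&\dim\Gam=rs,\\
    &T_-\oplus T_+,&&\dim\Gam=2rs.
  \end{align*}
\item For $N=2$: \ $T_{1,+}=\Lin\{E_1,E_1^2\}$ and
  $T_{1,-}=\Lin\{F_1,F_1^2\}$.
\item For $r,s\ge2$ and $(r{-}1)(s{-}1)\le4$: \ $T_{2,+}=T_+\oplus V_+$ and
  $T_{2,-}=T_-\oplus V_-$.
\end{enumerate}
\end{theorem}

The condition in (3) describes the range $4\le N\le7$, $2\le r\le N-2$ of
\cite{HK01} without the cases $N=7$, $r\in\{3,4\}$, in which $T_{2,\pm}$
exceeds the dimension bound.

\begin{proof}
The first assertion is part of Corollary \ref{corresp}, which also gives
$\dim\Gam=\dim T(\Gam)$ for finite dimensional calculi. By Lemma \ref{cauchy}
the spaces $T_\pm=(\Ubar_\pm)_1$ are simple $K$-modules of dimension $rs$.
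They have no weight in common, so their sum is direct.

\textbf{Step 1:} All spaces in the list are quantum tangent spaces of dimension
at most $2rs$.

\textit{Proof of Step 1:} They are $K$-modules and vanish at $1$, and their
dimensions are given by Lemma \ref{cauchy}. Any $b\in\B$ restricts to
$\vep(b)\vep$ on $P_0=K$. Hence for $u\in P_l$
\begin{align*}
  \overline u(b\,\cdot)=b(u_{(1)})\overline{u_{(2)}}
  \in\vep(b)\overline u+\sum_{m<l}(\Ubar_+)_m,
\end{align*}
and the same holds for $\Ubar_-$. As $(\Ubar_\pm)_0=\C\vep$, Corollary
\ref{corresp} applies.

\textbf{Step 2:} Let $T$ be a finite dimensional quantum tangent space. If
$T\cap\Ubar_\pm\neq\{0\}$ then $T_\pm\subset T$.

\textit{Proof of Step 2:} By Lemma \ref{cauchy} the space $T$ meets
$(\Ubar_\pm)_l$ nontrivially for some $l\ge1$. By Lemma \ref{nogap} it does so
for $l=1$, and $T_\pm$ is simple.

From now on let $T$ be a quantum tangent space with $0<\dim T\le2rs$.

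\textbf{Step 3:} If $T$ is contained neither in $\Ubar_+$ nor in $\Ubar_-$ then
$T=T_-\oplus T_+$.

\textit{Proof of Step 3:} By Proposition \ref{alt} and Step 2 the space $T$
contains $T_-\oplus T_+$, which has dimension $2rs$.

\textbf{Step 4:} If $T\subset\Ubar_\pm$ and $T\neq T_\pm$ then $T$ is one of
the spaces in (2) and (3).

\textit{Proof of Step 4:} Put $T^{(l)}=T\cap(\Ubar_\pm)_l$, so that
$T=\bigoplus_{l\ge1}T^{(l)}$. By Step 2 one has $T^{(1)}=T_\pm$, and hence
\begin{align}\label{room}
  \sum_{l\ge2}\dim T^{(l)}\le rs.
\end{align}
Lemma \ref{nogap} gives $T^{(2)}\neq\{0\}$. For $N=2$ this forces
$T=T_{1,\pm}$. Let $N>2$. Then
\begin{align*}
  \dim V^\pm_{(2)}=rs(r{+}1)(s{+}1)/4>rs.
\end{align*}
Therefore $r,s\ge2$ and $T^{(2)}=V_\pm$, and (\ref{room}) yields
$(r{-}1)(s{-}1)\le4$. The modules $V^\pm_{(3)}$ and $V^\pm_{(2,1)}$ have
dimensions
\begin{align*}
  \binom{r+2}{3}\binom{s+2}{3}\ge rs,\qquad
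  \frac{r(r^2-1)}{3}\cdot\frac{s(s^2-1)}{3}\ge rs,
\end{align*}
so by (\ref{room}) neither of them lies in $T$. The module $V^\pm_{(1,1,1)}$
requires $r,s\ge3$, that is $r=s=3$, and then already $\dim V_\pm=rs$. Thus
$T^{(3)}=\{0\}$, and Lemma \ref{nogap} implies $T=T_{2,\pm}$.
\end{proof}

Proposition \ref{alt} and Step 2 do not use the bound $2rs$. They show that
every nonzero finite dimensional quantum tangent space contains $T_+$ or $T_-$.
Hence $\oqgr$ has exactly two irreducible finite dimensional covariant FODC,
which is \cite[Theorem 7.2]{HK04} for Grassmann manifolds and transcendental
$q$.

\end{document}
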